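\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\lead}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\He}{He}

\begin{document}

\begin{frontmatter}
\title{Exact denominators in valence independent solutions of the string equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
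The large $N$ expansions of the Hermitian one-matrix model can be written, for all potentials at once, in terms of two functions $u,z$ and their derivatives. Waters bounded the power of $D=(z')^2-z(u')^2$ in the denominator of the genus $g$ recurrence coefficients by $8g-3$, and left the sharp exponent open. We prove that it is exactly $4g-2$ in every genus, that it is exactly $4g-4$ for the generating function $F^{(g)}$, and we compute the most singular terms. The main step is to show that these terms do not vanish. A trace formula for the harmonic oscillator identifies their coefficient with a value of a Kerov character polynomial, and this value is positive. The same argument gives the exact pole order of the Witten--Kontsevich free energy in jet variables.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Hermitian one-matrix model with potential $V(\lambda)=\frac12\lambda^2+\sum_{j\ge1}t_j\lambda^j$ has partition function
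\begin{align}
Z_{n,N}(t)=\int_{\mathbb{R}^n}\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{i=1}^n e^{-NV(\lambda_i)}\,d\lambda_i .
\end{align}
No symmetry of $V$ is assumed. With $\e=1/N$ and $x=n\e$, there is an expansion
\begin{align}
\log\frac{Z_{n,N}(t)}{Z_{n,N}(0)}\sim\cF=\sum_{g\ge0}\e^{2g-2}F^{(g)}(x,t),
\end{align}
in which $F^{(g)}$ counts maps of genus $g$ by their faces and vertex valences \cite{BIZ,EM}.

The monic orthogonal polynomials for the weight $e^{-NV}$ obey $\lambda p_n=p_{n+1}+s_np_n+r_np_{n-1}$. Let $L$ be the tridiagonal matrix with $L_{n,n+1}=1$, $L_{n,n}=s_n$ and $L_{n,n-1}=r_n$. The string equations are
\begin{align}
V'(L)_{n,n}=0,\qquad V'(L)_{n,n-1}=x. \label{string}
\end{align}
The recurrence coefficients have expansions
\begin{align}
r_n\sim r=\sum_{g\ge0}z_g\e^{2g},\qquad s_n\sim s=\sum_{g\ge0}u_g\e^{g}.
\end{align}
We write $z=z_0$ and $u=u_0$, and we use a prime or $\p$ for the $x$-derivative. The Szeg\H{o} relation $\log(r/x)=\cF(x+\e)-2\cF(x)+\cF(x-\e)$ gives
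\begin{align}
\p^2F^{(g)}=\sum_{m=0}^g\beta_m\p^{2m}\wt z_{g-m},\qquad
\beta_m=\frac{(1-2m)B_{2m}}{(2m)!}, \label{szego}
\end{align}
where $\sum_g\wt z_g\e^{2g}=\log(r/x)$ and the $B_{2m}$ are Bernoulli numbers.

A formula is \emph{valence independent} if the potential enters it only through $u$, $z$ and their $x$-derivatives. Waters \cite{Waters} showed that $z_g$ and $u_g$ have rational formulas of this kind, whose denominators are powers of
\begin{align}
D=(z')^2-z(u')^2 .
\end{align}
His exponents are $8g-3$ for $z_g$ and $u_{2g}$, and $8g-2$ for $u_{2g+1}$. He observed that they are too large already for $g=1$, and left the sharp statement open. The method is developed further in \cite{EW}. Here we show that the exact exponents are $4g-2$ and $4g-1$. For $g\ge2$ we also obtain
\begin{align}
F^{(g)}=\beta_g\,\p^{2g-2}\log\frac zx+\frac{P_{F^{(g)}}(z,u',z',u'',\ldots)}{D^{4g-4}}, \label{Fintro}
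\end{align}
with a polynomial numerator that is not divisible by $D$.

The existence of a closed formula for $F^{(g)}$, which is raised as a question in \cite{Waters}, is known. By a theorem of Dubrovin \cite{Dubrovin}, based on \cite{DZ} and proved in detail by Yang \cite{Yang}, $F^{(g)}$ is a multiple of $x^{2-2g}$ plus a function that is rational in $u',z'$ and polynomial in the higher derivatives. Garcia-Failde, Xu, Yang and Zagier \cite{GXYZ} separated off the logarithmic term of (\ref{Fintro}) for the pure cubic and pure quartic potentials. The number $4g-4$ is suggested by the KdV hierarchy. There it is visible as an upper bound in the formula of Dubrovin and Yang \cite{DYquasi}, and the KdV free energy is related to ours by the structure theorem of Shadrin and Wang \cite{SW} and, for even potentials, through Hodge integrals \cite{DLYZ}. However, the formula of \cite{DYquasi} gives the most singular coefficient as a sum of intersection numbers with mixed signs. We know of no earlier proof that it is nonzero in every genus, whether for KdV, for even potentials or for general ones. This nonvanishing is our main contribution. It does not come from the usual Painlev\'e I asymptotics, because the critical points of the model lie at $D=\infty$, and the pole in question is at $D=0$.

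In section \ref{sec:statement} we state the main theorem and reduce it to a description of the leading poles. In section \ref{sec:solution} we solve the string equations by means of the resolvent of $L$. Section \ref{sec:poles} bounds the poles and isolates their leading coefficient. In section \ref{sec:coefficient} we compute this coefficient, using the character formula for Wronskian Hermite polynomials of Bonneux, Dunning and Stevens \cite{BDS}, and prove that it is positive, using a theorem of F\'eray \cite{Feray}. Some classical identities are proved in the appendix.

\section{Exact denominators}\label{sec:statement}

We work in the ring $\Q[x][[t_1,t_2,\ldots]]$, so that each polynomial potential is a specialization. All Taylor coefficients below are polynomials in $n$ for large $n$. Thus identities proved for integer $n$ hold identically in $x$. Since $D=1$ at $t=0$, we may put
\begin{align*}
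\cP=\Q[z,u',z',u'',z'',\ldots],\qquad \cA=\cP[D^{-1}].
\end{align*}
For $g\ge2$ let $H_g=F^{(g)}-\beta_g\p^{2g-2}\log(z/x)$.

\begin{theorem}[Exact denominators]\label{main}
There are polynomials $P_{z_g}$, $P_{u_{2g}}$, $P_{u_{2g+1}}$ for $g\ge1$, and $P_{F^{(g)}}$ for $g\ge2$, all in $\cP$ and none divisible by $D$, such that
\begin{align*}
z_g=\frac{zP_{z_g}}{D^{4g-2}},\qquad
u_{2g}=\frac{P_{u_{2g}}}{D^{4g-2}},\qquad
u_{2g+1}=\frac{P_{u_{2g+1}}}{D^{4g-1}},\qquad
H_g=\frac{P_{F^{(g)}}}{D^{4g-4}} .
\end{align*}
For even potentials, where $u=0$ and $D=(z')^2$, exactly half of the denominator cancels: in lowest terms $z_g$ has denominator $(z')^{4g-2}$ and $H_g$ has denominator $(z')^{4g-4}$.
\end{theorem}

The next lemma shows that valence independent formulas are unique. Hence no formula with a smaller exponent can hold for all potentials.

\begin{lemma}\label{indep}
The series $x,u,z,u',z',\ldots$ are algebraically independent. So are $x,z,z',\ldots$ when the odd times are set to zero, and so are the values of $u',z',u'',z'',\ldots$ at $x=0$.
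\end{lemma}
\begin{proof}
At leading order (\ref{string}) says that the $h^0$ and $h^{-1}$ coefficients of $V'(h+u+zh^{-1})$ are $0$ and $x$. Up to terms quadratic in $t$, this gives
\begin{align*}
u=-\sum_{k\ge0}(2k+1)\binom{2k}{k}t_{2k+1}x^k,\qquad
z=x-\sum_{k\ge1}k\binom{2k}{k}t_{2k}x^k .
\end{align*}
So the Jacobian of $u,z,\ldots,u^{(m)},z^{(m)}$ with respect to $t_1,\ldots,t_{2m+2}$ at $t=0$ is a nonzero multiple of the product of the Wronskians of $1,\ldots,x^m$ and of $x,\ldots,x^{m+1}$. This proves the first claim, and the second Wronskian alone proves the second. At $x=0$ and for $k\ge1$, the linear terms of $u^{(k)}$ and $z^{(k)}$ are nonzero multiples of $t_{2k+1}$ and $t_{2k}$.
\end{proof}

We will deduce theorem \ref{main} from a finer statement. Introduce the endpoints of the spectrum,
\begin{align*}
a=u+2\sqrt z,\qquad b=u-2\sqrt z,\qquad\text{so that}\quad D=-za'b'.
\end{align*}
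The ring $\cB_0=\cP[z^{-1/2}]$ is the polynomial ring in $a',b',a'',b'',\ldots$ over $\Q[z^{\pm1/2}]$. We call the substitution $\sqrt z\mapsto-\sqrt z$, which exchanges $a$ and $b$, \emph{conjugation}. Put
\begin{align*}
\cB_m=\sum_{\substack{i,j\ge0\\ i+j\le m}}\frac{\cB_0}{(a')^i(b')^j},\qquad \cB=\bigcup_{m\ge0}\cB_m .
\end{align*}
Then $\cB_m\cB_k\subset\cB_{m+k}$ and $\p\cB_m\subset\cB_{m+1}$. Finally let
\begin{align*}
\Phi=\frac{\sqrt z\,(a'')^3}{2(a')^4},\qquad \Lambda_g=\Phi^{g-1}\Big(\frac{a''}{a'}\Big)^2,
\end{align*}
and let $\Phi^*,\Lambda_g^*$ be their conjugates.

\begin{theorem}[Leading poles]\label{leading}
The functions $z_g/z$, $u_{2g}$, $u_{2g+1}$ for $g\ge1$, and $H_g$ for $g\ge2$, belong to $\cA$. There are positive rational numbers $\kappa_g$ such that, with $c_g=\kappa_g/((4g-4)(4g-3))$ for $g\ge2$,
\begin{align}
z_g&\equiv(-1)^g\kappa_g\,z\,(\Lambda_g+\Lambda_g^*)&&\mod\cB_{4g-3},\label{leadz}\\
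u_{2g}&\equiv(-1)^g\kappa_g\sqrt z\,(\Lambda_g-\Lambda_g^*)&&\mod\cB_{4g-3},\label{leadu}\\
u_{2g+1}&\equiv\tfrac12u_{2g}'&&\mod\cB_{4g-3},\label{leadodd}\\
H_g&\equiv(-1)^gc_g\big(\Phi^{g-1}+(\Phi^*)^{g-1}\big)&&\mod\cB_{4g-5}.\label{leadF}
\end{align}
\end{theorem}
A formula for the constants is given in theorem \ref{constants}. The proof of theorem \ref{leading} is completed in section \ref{sec:finish}.

\begin{proof}[Proof that theorem \ref{leading} implies theorem \ref{main}]
Suppose $f\in\cP$ is divisible by $a'$ in $\cB_0$. By conjugation it is divisible by $b'$. Then $f/D$ is a conjugation invariant element of $\cB_0$, so it lies in $\cP[z^{-1}]$, and $D$ divides $f$ in $\cP$. Therefore the exponent of $D$ in the reduced denominator of an element of $\cA$ equals the order of its pole at $a'=0$. Since $\kappa_g\ne0$, these orders can be read from (\ref{leadz})--(\ref{leadF}).

For even potentials $b=-a$, so $\Phi^*=\Phi$ and $\Lambda_g^*=\Lambda_g$. The two leading terms in (\ref{leadz}) and (\ref{leadF}) then add. Moreover $a'=z'/\sqrt z$ and $a''\equiv z''/\sqrt z$ modulo $z'$, and elements of $\cB_m$ have poles of order at most $m$ at $z'=0$.
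\end{proof}

\section{Solution of the string equations}\label{sec:solution}

We first replace the string polynomials of \cite{Waters} by a single equation for the resolvent. We then solve for the recurrence coefficients and integrate (\ref{szego}).

\subsection{The resolvent equation}

Let $G(\lambda)=\sum_{j\ge0}L^j\lambda^{-j-1}$, let $\Pi$ be the projection onto the indices less than $n$, and let $\delta_\lambda=-\sum_{j\ge1}\lambda^{-j-1}\p_{t_j}$. The standard formulas for the mean and covariance of linear statistics are
\begin{align}
\e\,\delta_\lambda\cF=\tr\Pi G(\lambda)-\frac n\lambda,\qquad
\e^2\delta_\lambda\delta_\eta\cF=\tr\Pi G(\lambda)(1-\Pi)G(\eta). \label{meancov}
\end{align}
Define $A$, $C$ and $v$ by
\begin{align*}
A(x+\tfrac\e2)=G_{n,n},\qquad C(x)=1+2G_{n,n-1},\qquad (u+v)(x+\tfrac\e2)=s(x).
\end{align*}
The first formula in (\ref{meancov}) gives
\begin{align}
A=\lambda^{-1}+2\e\sinh(\e\p/2)\,\delta_\lambda\cF . \label{AF}
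\end{align}
Hence $A=\sum_{g\ge0}A_g\e^{2g}$ is even in $\e$. Its $\lambda^{-2}$ coefficient is $u+v$, so $v=\sum_{g\ge1}v_g\e^{2g}$. Put
\begin{align*}
\mu=\lambda-u,\qquad \sigma=\mu^2-4z,\qquad A_\pm=A(x\pm\e/2).
\end{align*}
By lemma \ref{resolvent} in the appendix,
\begin{align}
C=\sech(\e\p/2)\big[(\mu-v)A\big],\qquad C^2-4rA_+A_-=1. \label{quadratic}
\end{align}
In particular $A_0=\sigma^{-1/2}$. The functional $\ell(f)=[\lambda^{-1}]V'(\lambda)f(\lambda)$ commutes with $\p$, and (\ref{string}) says that $\ell(A)=0$ and $\ell(C)=2x$. By (\ref{quadratic}) the string equations become
\begin{align}
\ell(A)=0,\qquad \ell(\mu A)=2x. \label{string2}
\end{align}

Write $A=A_0T$ with $T=1+\sum_{g\ge1}T_g\e^{2g}$. We have $\p(A_0f)=A_0\nabla f$, where $\nabla=\p+(u'\mu+2z')/\sigma$. Eliminating $C$ from (\ref{quadratic}) and expanding by the Leibniz rule, we find
\begin{align}
T^2=1&+\frac1\sigma\Big[\big(2\mu v+4(r-z)\big)T^2+\e^2z\big(2T\nabla^2T-(\nabla T)^2\big)\Big]\nonumber\\
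&+\frac{\e^2}4T\nabla^2T+\sum_{i=0}^2\frac{\mu^i}{\sigma}\,\Omega_i . \label{master}
\end{align}
We need only the following description of the remainders $\Omega_i$. Each is a sum, with coefficients in $\Q[z]$, of products of two factors $(\e\nabla)^kT$ and some of the factors $(\e\p)^kv$, $(\e\p)^{k+1}u$ and $r-z$, where $k\ge0$. Assign to these four kinds of factor the \emph{orders} $k$, $k+2$, $k+2$ and $2$. The number of derivatives in each product is even, and the only product without derivatives is $-v^2T^2$. Every product has total order at least $3$, since the terms of lower order are the ones displayed in (\ref{master}).

Taking the coefficient of $\e^{2g}$ in (\ref{master}) gives
\begin{align}
T_g=\frac{\mu v_g+2z_g}{\sigma}+\wh T_g, \label{Tsplit}
\end{align}
where $\wh T_g$ involves $T_h,v_h,z_h$ only for $h<g$.

\subsection{The recursion}

Let $\cN$ be the $\cA$-span of $\sigma^{-k}$ and $\mu\sigma^{-k}$ for $k\ge1$. It consists of the elements of $\cA[\mu,\sigma^{-1}]$ that vanish at $\lambda=\infty$. Put $\cM=A_0\cN$. Then $\p\cM\subset\cM$ and $\p A_0\in\cM$.

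\begin{lemma}\label{recursion}
We have $\ell(\cM)\subset\cA$. For $g\ge1$ we have $T_g,\wh T_g\in\cN$, $v_g\in\cA$ and $z_g\in z\cA$, and
\begin{align}
\begin{aligned}
v_g&=-z'\,\ell(A_0\wh T_g)-\tfrac12u'\,\ell(\mu A_0\wh T_g),\\
z_g&=-zu'\,\ell(A_0\wh T_g)-\tfrac12z'\,\ell(\mu A_0\wh T_g).
\end{aligned}\label{solve}
\end{align}
\end{lemma}
\begin{proof}
Let $\phi_k=\ell(A_0\sigma^{-k})$ and $\psi_k=\ell(\mu A_0\sigma^{-k})$, so that $\phi_0=0$ and $\psi_0=2x$. Differentiation gives a version of the unwinding identity of \cite{Waters}:
\begin{align*}
\phi_k'&=(2k+1)(2z'\phi_{k+1}+u'\psi_{k+1}),\\
\psi_k'-2ku'\phi_k&=(2k+1)(4zu'\phi_{k+1}+2z'\psi_{k+1}).
\end{align*}
The determinant of this system is $4(2k+1)^2D$. Hence $\phi_1=-u'/(2D)$, $\psi_1=z'/D$, and $\phi_k,\psi_k\in\cA$ for all $k\ge1$. Thus $\ell(\cM)\subset\cA$. Since $\mu\cN\subset\cA+\cN$ and $\phi_0=0$, also $\ell(\mu\cM)\subset\cA$.

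Now use induction on $g$. The ring $\cA+\cN$ is stable under $\nabla$ and contains $\mu^i/\sigma$ for $i\le2$, so it contains $\wh T_g$. As $A=\lambda^{-1}+O(\lambda^{-2})$, both $T_g$ and $\wh T_g$ vanish at infinity. So $\wh T_g\in\cN$. By (\ref{Tsplit}), the $\e^{2g}$ terms of (\ref{string2}) are
\begin{align*}
\psi_1v_g+2\phi_1z_g=-\ell(A_0\wh T_g),\qquad
4z\phi_1v_g+2\psi_1z_g=-\ell(\mu A_0\wh T_g).
\end{align*}
The solution is (\ref{solve}). Therefore $v_g,z_g\in\cA$ and $T_g\in\cN$.

By the Szeg\H{o} relation $z$ and $z_g$ vanish at $x=0$. The last part of lemma \ref{indep} then shows that $z$ divides the numerator of $z_g$.
\end{proof}

\subsection{Integration of the Szeg\H{o} relation}

The next lemma refines the theorem of \cite{Dubrovin,Yang} quoted in the introduction. We prove it directly, because we also need its first assertion.

\begin{lemma}\label{closed}
For $g\ge1$ we have $A_g\in\p(\cM[z^{-1}])$. For $g\ge2$ we have $H_g\in\cA$.
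\end{lemma}
\begin{proof}
The integral $Z_{n,N}(t)$ depends on $N$ and $V$ only through $NV$, and $Z_{n,N}(0)$ is proportional to $N^{-n^2/2}$. This gives the dilaton equation
\begin{align}
\cE F^{(g)}=(2-2g)F^{(g)}-\tfrac12x^2\delta_{g,0},\qquad
\cE=x\p-[\eta^{-1}]V(\eta)\delta_\eta . \label{dilaton}
\end{align}
We have $[\cE,\p]=-\p$ and $[\cE,\delta_\lambda]=-\delta_\lambda$. The case $g=0$ gives $\cE u=\cE z=0$, so $\cE$ preserves $\cA[z^{-1}]$. We will use (\ref{dilaton}) to recover $F^{(g)}$ from its second derivatives. For $g\ge1$ we need three facts.

First, $\p\delta_\lambda F^{(g)}\in\cM$, by inverting (\ref{AF}) and using lemma \ref{recursion}.

Second, $\delta_\lambda\delta_\eta F^{(g)}$ is a finite sum of products $f(\lambda)h(\eta)$ with $f,h\in\cM$. Indeed, by (\ref{twopoint}), $(\lambda-\eta)^2\delta_\lambda\delta_\eta F^{(g)}$ equals $(\sigma(\lambda)\sigma(\eta))^{-m-1/2}$ times a polynomial over $\cA$ in $\lambda-u$ and $\eta-u$, for some $m$. This polynomial vanishes to second order at $\lambda=\eta$, so it is divisible by $(\lambda-\eta)^2$. The claim follows because $\delta_\lambda\delta_\eta F^{(g)}$ is $O(\lambda^{-2})$ and $O(\eta^{-2})$.

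Third, $[\lambda^{-1}]Vf\in\cA[z^{-1},x]$ for $f\in\cM[z^{-1}]$. Indeed, the identities
\begin{align*}
\p_\lambda\sigma^{1/2-k}&=(1-2k)\mu\sigma^{-1/2-k},\\
\p_\lambda(\mu\sigma^{1/2-k})&=(2-2k)\sigma^{1/2-k}+4z(1-2k)\sigma^{-1/2-k}
\end{align*}
for $k\ge1$ show that $f=\p_\lambda h$ with $h$ in the $\cA[z^{-1}]$-span of $A_0$, $\mu A_0$ and $\cM$. Then $[\lambda^{-1}]Vf=-\ell(h)$.

By these facts $(1-2g)\delta_\lambda F^{(g)}=\cE\delta_\lambda F^{(g)}$ is a polynomial in $x$ with coefficients in $\cM[z^{-1}]$. If its degree were positive, the first fact and lemma \ref{indep} would force $\p$ to annihilate its top coefficient. But $\p$ raises the order of the pole at $\sigma=0$, because $(2z'+u'\mu)(2z'-u'\mu)\equiv4D$ modulo $\sigma$. So $\delta_\lambda F^{(g)}\in\cM[z^{-1}]$. The first assertion now follows from (\ref{AF}), in which $F^{(0)}$ contributes a multiple of $\p^{2g}A_0$ to $A_g$.

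For $g\ge2$ put $\wh F=F^{(g)}+\beta_g\p^{2g-2}\log x$. Then $\cE\wh F=(2-2g)\wh F$, and $\p^2\wh F\in\cA[z^{-1}]$ by (\ref{szego}). Applying $\cE$ first to $\p\wh F$ and then to $\wh F$, we see that both lie in $\cA[z^{-1},x]$. Suppose the top term of $\wh F$ is $fx^m$ with $m\ge1$. Then $\p^2f=0$. The derivative of a nonconstant element of $\cA[z^{-1}]$ involves a higher derivative of $u$ or $z$, and so is nonconstant. Hence $f\in\Q$, and the dilaton equation gives $mf=(2-2g)f$, which is impossible. So $\wh F$ and $H_g$ lie in $\cA[z^{-1}]$. Finally, since $z_h/z\in\cA$,
\begin{align}
\p^2H_g=\sum_{m=0}^{g-1}\beta_m\p^{2m}\wt z_{g-m}\in\cA. \label{Hpp}
\end{align}
A pole of $H_g$ at $z=0$ would survive differentiation, so there is none.
\end{proof}

\section{Orders of the poles}\label{sec:poles}

In this section we separate the two endpoints and assign weights under which the recursion is homogeneous to leading order. The weights are those of a harmonic oscillator centered at a zero of $a'$.

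\subsection{Endpoint variables}

Let $p=(\lambda-a)^{-1}$ and $q=(\lambda-b)^{-1}$. Then
\begin{align*}
\frac1\sigma=pq=\frac{p-q}{4\sqrt z},\qquad
\frac\mu\sigma=\frac{p+q}2,\qquad
\frac{\mu^2}\sigma=1+\frac{4z}{\sigma},
\end{align*}
and $\p p=a'p^2$, $\p q=b'q^2$, $\nabla=\p+\frac12(a'p+b'q)$. The ring $\cB[p,q]$ has the $\cB$-basis $1,p^k,q^k$ with $k\ge1$. Put
\begin{align*}
a_g=v_g+\frac{z_g}{\sqrt z},\qquad b_g=v_g-\frac{z_g}{\sqrt z},\qquad
\wh T_g=\sum_{k\ge1}(\alpha_kp^k+\alpha_k^*q^k).
\end{align*}
Then $T_g=\frac12(a_gp+b_gq)+\wh T_g$. We use the moments $M_k=\ell(A_0p^k)$ and $J_k=\ell(A_0q^k)$ of Ambj{\o}rn, Chekhov, Kristjansen and Makeenko \cite{ACKM}. They are conjugate to each other, and $M_0=J_0=0$. Formula (\ref{solve}) gives $a_g=-\frac12a'\,\ell((\lambda-b)A_0\wh T_g)$ and its conjugate, that is,
\begin{align}
\begin{aligned}
a_g&=-\frac{a'}2\sum_{k\ge1}\big[\alpha_k(M_{k-1}+4\sqrt z\,M_k)+\alpha_k^*J_{k-1}\big],\\
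b_g&=-\frac{b'}2\sum_{k\ge1}\big[\alpha_k^*(J_{k-1}-4\sqrt z\,J_k)+\alpha_kM_{k-1}\big].
\end{aligned}\label{ab}
\end{align}

\begin{lemma}\label{moments}
For $k\ge1$, the product $(a')^{2k-1}M_k$ lies in $\cB_0$ and is congruent modulo $a'$ to $m_kz^{-1/2}(a'')^{k-1}$, where $m_k=(-2)^{k-1}/(2k-1)$.
\end{lemma}
\begin{proof}
We have $M_1=\psi_1+2\sqrt z\,\phi_1=1/(\sqrt z\,a')$, and
\begin{align*}
(k+\tfrac12)a'M_{k+1}=M_k'-\tfrac12b'\,\ell(A_0p^kq).
\end{align*}
Here $p^kq$ is a combination of $q,p,\ldots,p^k$ over $\Q[z^{-1/2}]$, and $b'J_1\in\cB_0$. By induction the last term lies in $(a')^{1-2k}\cB_0$. The leading pole therefore comes from $M_k'$, and $(k+\frac12)m_{k+1}=(1-2k)m_k$.
\end{proof}

\subsection{Upper bounds}

For $\theta\in\{0,1\}$ assign weights by the table
\begin{align*}
\begin{array}{c|c|c|c|c|c}
\e&a'&b'&p&q&\sqrt z,\ a^{(k)},\ b^{(k)}\ \ (k\ge2)\\ \hline
2&1&\theta&-2&-1-\theta&0
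\end{array}
\end{align*}
For $f\in\cB[p,q][[\e]]$ let $\nu_\theta(f)$ be the infimum of the weights of its monomials, after expansion in the basis $1,p^k,q^k$. We omit $\theta$ in statements that hold for both values. For $i,j\ge1$ the product $p^iq^j$ is a combination of $p,\ldots,p^i,q,\ldots,q^j$, so
\begin{align}
\nu(p^iq^j)>\nu(p^i)+\nu(q^j). \label{mixed}
\end{align}
It follows that $\nu(fh)\ge\nu(f)+\nu(h)$, and that $\p$ and $\nabla$ lower $\nu$ by at most $1$. Hence $\e\p$ and $\e\nabla$ raise it by at least $1$. The same rules hold for an auxiliary weight $\nu_\circ$, which gives $\e$ weight $2$, $a'$ weight $1$, and all the other generators weight $0$. On $\cB$ it agrees with $\nu_0$.

\begin{lemma}\label{bounds}
For $g\ge1$ we have $\nu(a_g),\nu(b_g)\ge2-4g$ and $\nu(T_g),\nu(\wh T_g)\ge-4g$. Moreover $\nu_0(b_g)\ge3-4g$, and
\begin{align}
\nu\Big(a_g+2\sqrt z\,a'\sum_k\alpha_kM_k\Big)\ge4-4g. \label{aglead}
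\end{align}
\end{lemma}
\begin{proof}
We use induction on $g$, and add the claim $\nu_\circ(T_g)\ge2-4g$.

To compute $\wh T_g$, truncate $T$, $v$ and $r-z$ below order $\e^{2g}$ in (\ref{master}). By induction the truncations have weights at least $0$, $2$ and $2$. So each product has weight at least its order. Since $\nu(\mu^i/\sigma)\ge-2$, every term of (\ref{master}) has weight at least $0$. Thus $\nu(\wh T_g)\ge-4g$, and in particular
\begin{align}
\nu(\alpha_k)\ge2k-4g,\qquad \nu_1(\alpha_k^*)\ge2k-4g. \label{alpha1}
\end{align}

Next consider $\nu_\circ$. For $1\le h<g$, each of $\e^{2h}T_h$, $\e^{2h}v_h$ and $\e^{2h}z_h$ has weight at least $2$. A term of $\e^{2g}\wh T_g$ containing two or more such factors has weight at least $4$. A term containing exactly one also contains at least two operators $\e\p$ or $\e\nabla$, because $h<g$. It too has weight at least $4$. A term containing none has no pole at $a'=0$, so its weight is at least $4g$. Hence
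\begin{align}
\nu_\circ(\wh T_g)\ge4-4g,\qquad\text{and so}\quad \nu_0(\alpha_k^*)\ge4-4g. \label{alpha2}
\end{align}

Lemma \ref{moments} and its conjugate give $\nu(M_k)\ge1-2k$, $\nu_1(J_k)\ge1-2k$ and $\nu_0(J_k)\ge0$. With (\ref{alpha1}) and (\ref{alpha2}) we obtain the following lower bounds:
\begin{align*}
\begin{array}{c|cccc}
&\alpha_kM_k&\alpha_kM_{k-1}&\alpha_k^*J_k&\alpha_k^*J_{k-1}\\ \hline
\nu_0&1-4g&3-4g&4-4g&4-4g\\
\nu_1&1-4g&3-4g&1-4g&3-4g
\end{array}
\end{align*}
Inserting them in (\ref{ab}) proves the claims about $a_g$ and $b_g$. The claims about $T_g=\frac12(a_gp+b_gq)+\wh T_g$ follow.
\end{proof}

\subsection{Leading terms}

If $\nu(f)\ge m$, let $\lead f_m$ be the sum of the monomials of $f$ that have weight $m$ and do not contain $q$. We drop the subscript when it is the bound from lemma \ref{bounds}: $2-4g$ for $a_g$, and $-4g$ for $T_g$ and $\wh T_g$. By (\ref{mixed}) this operation is multiplicative, and
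\begin{align*}
\lead{\nabla f}_{m-1}=\bar\nabla\lead f_m,\qquad
\bar\nabla=a''\p_{a'}+\theta b''\p_{b'}+a'p^2\p_p+\tfrac12a'p .
\end{align*}
The second line of (\ref{master}) has positive weight. So $\bar T=\lead T_0$ and $U=\sum_{g\ge1}\e^{2g}\lead{a_g}$ satisfy
\begin{align}
\bar T^2=1+p\Big[U\bar T^2+\frac{\e^2\sqrt z}{4}\big(2\bar T\bar\nabla^2\bar T-(\bar\nabla\bar T)^2\big)\Big]. \label{model}
\end{align}

\begin{lemma}\label{initial}
Let $y=(a')^2p/a''$. Then $\lead{T_g}\in\Phi^g\Q[y]$, and
\begin{align}
\lead{a_g}=2(-1)^g\kappa_g\sqrt z\,\Lambda_g \label{kappadef}
\end{align}
for a rational number $\kappa_g$ that does not depend on $\theta$. For $\theta=0$ we have $\lead{T_g}=\bar\nabla h_g$, where $h_g\in\cB[p]$ is homogeneous of weight $1-4g$.
\end{lemma}
\begin{proof}
The operator $\bar\nabla$ maps $(a''/a')^i\Phi^h\Q[y]$ into $(a''/a')^{i+1}\Phi^h\Q[y]$, in the same way for both values of $\theta$. Also $p\sqrt z\,(a''/a')^2=2\Phi y$. By induction and (\ref{model}) we get $\lead{\wh T_g}=\Phi^g\sum_kd_ky^k$, with rational $d_k$ independent of $\theta$. Now (\ref{aglead}) and lemma \ref{moments} give
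\begin{align}
\lead{a_g}=-\sqrt z\,\Lambda_g\sum_kd_km_k . \label{dm}
\end{align}
This proves (\ref{kappadef}), and $\lead{T_g}=\frac12p\lead{a_g}+\lead{\wh T_g}$ has the required form.

Let $\theta=0$. By lemma \ref{closed}, $T_g=\nabla f$ with $f$ in the span of the $p^k$ and $q^k$, $k\ge1$. Among the monomials of $f$ of least weight, take those with the highest power of $p$, or the highest power of $q$ if none contains $p$. They contribute to $\nabla f$ terms with the next higher power and weight $\nu(f)-1$. By (\ref{mixed}) nothing else can cancel these terms. So $\nu(f)\ge1-4g$, and we may take $h_g=\lead f_{1-4g}$.
\end{proof}

For example, at order $\e^2$ equation (\ref{model}) gives $\lead{\wh T_1}=\Phi(\frac14y^2+\frac5{16}y^3)$. Since $m_2=-\frac23$ and $m_3=\frac45$, formula (\ref{dm}) yields $\kappa_1=\frac1{24}$. This agrees with the formula $z_1=\frac z{24}\p^2\log D$ of \cite{Waters}. The $m_k$ alternate in sign, so the recursion itself does not show that $\kappa_g\ne0$.

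\section{The leading coefficient}\label{sec:coefficient}

We first characterize the numbers $\kappa_g$ by a trace condition on a perturbed harmonic oscillator. We then compute the trace for a family of perturbations indexed by partitions. This family is large enough to determine the trace in general, and so to solve the condition.

\subsection{A trace condition}

In this section a prime means $\p_X$ with $E$ fixed. Put $\rho=X^2/4+E$, give $X$ degree $1$ and $\rho$ degree $2$, and consider series of decreasing degree whose homogeneous parts lie in $\mathbb{C}[X^{\pm1},\rho^{\pm1/2}]$. For a series $W=\sum_{j\ge0}w_jX^{-2j}$, the Gelfand--Dickey equation \cite{GD}
\begin{align}
4(\rho+W)Y^2-2YY''+(Y')^2=1 \label{GD}
\end{align}
has a unique solution $Y_W$ with top term $Y^{[0]}=\frac12\rho^{-1/2}$. It has the form $Y_W=\sum_{m\ge0}Y^{[m]}$, where $Y^{[m]}$ has degree $-1-2m$. For $m\ge1$,
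\begin{align}
Y^{[m]}=-\tfrac14w_{m-1}X^{2-2m}\rho^{-3/2}+(\text{a polynomial in }w_0,\ldots,w_{m-2}). \label{triangular}
\end{align}
For $E>0$ let $\int$ denote integration in $X$ along the real line, with a small detour above $0$. By homogeneity $\int Y^{[m]}=\tau_mE^{-m}$ for $m\ge1$, where $\tau_m$ is a polynomial in the $w_j$. Define the formal trace
\begin{align*}
\Theta_W(E)=-\log E+\sum_{m\ge1}\tau_mE^{-m}.
\end{align*}
For a constant $c$, uniqueness gives $Y_{W+c}=e^{c\p_E}Y_W$. Since $\int\p_EY^{[0]}=-1/E$, it follows that
\begin{align}
\Theta_{W+c}(E)=\Theta_W(E+c), \label{shift}
\end{align}
with both sides expanded at $E=\infty$.

\begin{lemma}\label{trace}
The only series $W$ with $\Theta_W=-\log E$ is $W=2\sum_{g\ge1}\kappa_gX^{2-4g}$.
\end{lemma}
\begin{proof}
By (\ref{triangular}), the coefficient of $w_{m-1}$ in $\tau_m$ is the beta integral $-2^{1-2m}\Gamma(\frac32-m)\Gamma(m)/\Gamma(\frac32)$. It is nonzero, so the equations $\tau_m=0$ have exactly one solution.

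Take $\theta=0$ in (\ref{model}) and substitute
\begin{align*}
\e=\sqrt z=1,\qquad a'=-X/2,\qquad a''=-1/2,\qquad p=1/\rho,
\end{align*}
setting the remaining generators of $\cB$ equal to $1$. Then $\bar\nabla$ becomes $\rho^{1/2}\p_X\rho^{-1/2}$, $\Phi$ becomes $-X^{-4}$, and $-U$ becomes the series $W$ in the statement. Equation (\ref{model}) becomes (\ref{GD}) for $Y=\frac12\rho^{-1/2}\bar T$. The homogeneous parts of $Y$ below the top one are $\frac12\rho^{-1/2}\lead{T_g}$. By lemma \ref{initial} each is the derivative of $\frac12\rho^{-1/2}h_g$, which has degree $-4g$ and so vanishes at $X=\pm\infty$. Hence all $\tau_m$ are zero.
\end{proof}

\subsection{Wronskian Hermite polynomials}

Let $\pi$ be a partition with $m$ parts, and put $n_i=\pi_i+m-i$. Let $\He_n$ be the monic Hermite polynomials for the weight $e^{-X^2/2}$, and let $\He_\pi$ be the monic multiple of the Wronskian of $\He_{n_1},\ldots,\He_{n_m}$. The Cauchy transform of Kerov's transition measure of $\pi$ is
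\begin{align*}
\cG_\pi(\zeta)=\frac1{\zeta+m}\prod_{i=1}^m\frac{\zeta-\pi_i+i}{\zeta-\pi_i+i-1}.
\end{align*}
The free cumulants of a series $\cG=\zeta^{-1}+O(\zeta^{-3})$ are
\begin{align}
R_{k+1}=-\frac1k[\zeta^{-1}]\,\cG(\zeta)^{-k},\qquad k\ge1. \label{free}
\end{align}
Conversely, the coefficients of $\cG$ are polynomials in $R=(R_2,R_3,\ldots)$. Write $R(\pi)$ for the free cumulants of $\cG_\pi$. Let $\Sigma_j(\pi)$ be the irreducible character of the symmetric group indexed by $\pi$, evaluated at a product of $j$ disjoint transpositions and multiplied by $|\pi|!/((|\pi|-2j)!\dim\pi)$. It is taken to be zero if $2j>|\pi|$. We use three published results.
\begin{enumerate}
\item[(i)] The functions $R_2(\pi),R_3(\pi),\ldots$ on the set of partitions are algebraically independent \cite{IO}.
\item[(ii)] We have $\He_\pi(X)=X^{|\pi|}\sum_{j\ge0}\Sigma_j(\pi)(-2X^2)^{-j}/j!$ \cite[Theorem 2]{BDS}.
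\item[(iii)] There are polynomials $K_j$ with nonnegative integer coefficients such that, for every $\pi$,
\begin{align*}
\log\sum_{j\ge0}\Sigma_j(\pi)\frac{\xi^j}{j!}=\sum_{j\ge1}(-1)^{j-1}K_j(R(\pi))\frac{\xi^j}{j!}.
\end{align*}
\end{enumerate}
The $K_j$ are the generalized Kerov polynomials $K_{2,\ldots,2}$. Their positivity was conjectured by Rattan and \'Sniady \cite{RS} and proved by F\'eray \cite{Feray}; see also \cite{DFS}.

For an arbitrary sequence $R$, let $\cG_R$ be the series with free cumulants $R$, and put
\begin{align}
W_R=\frac{2R_2}{X^2}+2\,\p_X^2\sum_{j\ge1}\frac{K_j(R)}{2^jj!}X^{-2j}. \label{WR}
\end{align}
Since $R_2(\pi)=|\pi|$, facts (ii) and (iii) show that $W_{R(\pi)}=-2(\log\He_\pi)''$.

\begin{lemma}[Trace formula]\label{traceformula}
For every sequence $R$,
\begin{align}
\Theta_{W_R}(E+\tfrac12)-\Theta_{W_R}(E-\tfrac12)=\p_E\log\cG_R(-E). \label{tf}
\end{align}
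\end{lemma}
\begin{proof}
The coefficient of each power of $E$ on either side is a polynomial in $R$. By (i) it is enough to treat $R=R(\pi)$.

The function $\He_ne^{-X^2/4}$ is an eigenfunction of $-\p_X^2+X^2/4$ with eigenvalue $n+\frac12$. By Crum's formula \cite{Crum}, successive Darboux transformations at the levels $n_1,\ldots,n_m$ carry $W=0$ to $W=m-2(\log\He_\pi)''$. The eigenfunction used at each step is $e^{-X^2/4}$ times a ratio of Wronskian Hermite polynomials. Its logarithmic derivative is therefore odd and equal to $-X/2+O(X^{-1})$. Lemma \ref{darboux} in the appendix and (\ref{shift}) give
\begin{align*}
\Theta_{W_R}(E+m)=\Theta_0(E)-\sum_{i=1}^m\frac1{E+n_i+\frac12}.
\end{align*}
A single transformation at level $0$ gives $\Theta_0(E+1)=\Theta_0(E)-(E+\frac12)^{-1}$ in the same way. So the left side of (\ref{tf}) equals
\begin{align*}
-\frac1{E-m}+\sum_{i=1}^m\Big(\frac1{E+\pi_i-i}-\frac1{E+\pi_i-i+1}\Big),
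\end{align*}
which is $\p_E\log\cG_\pi(-E)$.
\end{proof}

\subsection{Positivity}

\begin{theorem}\label{constants}
Define a sequence $R^\circ$ by
\begin{align}
R^\circ_{k+1}=\frac{e^{-k}}{k\pi}\int_0^1\big(y^y(1-y)^{1-y}\big)^k\sin(k\pi y)\,dy,\qquad k\ge1. \label{Rcirc}
\end{align}
Then $\kappa_1=R_2^\circ=\frac1{24}$, and for $g\ge2$
\begin{align}
c_g=\frac{\kappa_g}{(4g-4)(4g-3)}=\frac{K_{2g-2}(R^\circ)}{2^{2g-2}(2g-2)!}>0. \label{cg}
\end{align}
\end{theorem}
\begin{proof}
Consider
\begin{align}
\cG(\zeta)=\exp\Big(-\int_{-1/2}^{1/2}\log(\zeta-y)\,dy\Big)
=\frac1\zeta\exp\sum_{m\ge1}\frac{(2\zeta)^{-2m}}{2m(2m+1)} . \label{Gcirc}
\end{align}
The function $1/\cG$ is holomorphic off $[-\frac12,\frac12]$ and bounded near this interval. Its boundary values at $\zeta=\frac12-y\pm i0$ are $e^{-1}y^y(1-y)^{1-y}e^{\pm i\pi y}$. Writing (\ref{free}) as a contour integral and collapsing the contour onto the interval, we find that the free cumulants of $\cG$ are (\ref{Rcirc}). The series in (\ref{Gcirc}) gives $R_2^\circ=\frac1{24}$.

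For $R=R^\circ$ the right side of (\ref{tf}) is $-\log(E+\frac12)+\log(E-\frac12)$. So the series $\sum_m\tau_mE^{-m}$ is unchanged by $E\mapsto E+1$, and is therefore zero. By lemma \ref{trace}, $W_{R^\circ}=2\sum_g\kappa_gX^{2-4g}$. Comparison with (\ref{WR}) gives the stated values.

It remains to prove the inequality. For even $k$ the integral in (\ref{Rcirc}) vanishes, by the symmetry $y\mapsto1-y$. For odd $k$ it is twice the integral over $[0,\frac12]$. On that interval $f(y)=(y^y(1-y)^{1-y})^k$ is positive and decreasing, so
\begin{align*}
k\pi\int_0^{1/2}f(y)\sin(k\pi y)\,dy=f(\tfrac12)-\int_0^{1/2}(1-\cos k\pi y)\,df(y)>0 .
\end{align*}
Thus $R^\circ_i$ is zero for odd $i$ and positive for even $i$. By (iii), it suffices to show that for even $j$ the polynomial $K_j$ contains a monomial in $R_2,R_4,\ldots$ alone.

The partition $(2,2)$ has Cauchy transform $\zeta/(\zeta^2-4)$, so its odd free cumulants vanish. Its Wronskian Hermite polynomial is $X^4+3$. The coefficient of $X^{-2j}$ in $\log(1+3X^{-4})$ is nonzero for every even $j\ge2$. Hence $K_j$ does not vanish on this partition, and it contains a monomial of the required kind.
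\end{proof}

\subsection{Proof of theorem \ref{leading}}\label{sec:finish}

\begin{proof}
Write $v_0=u$. From $s(x)=(u+v)(x+\e/2)$ we have
\begin{align}
u_m=\sum_{2h+k=m}\frac{\p^kv_h}{2^kk!}. \label{ufromv}
\end{align}
So the assertions about $\cA$ follow from lemmas \ref{recursion} and \ref{closed}. The numbers $\kappa_g$ are rational by lemma \ref{initial} and positive by theorem \ref{constants}.

For $m\ge0$, an element $f\in\cB$ with conjugate $f^*$ lies in $\cB_m$ if and only if $\nu_0(f)$, $\nu_0(f^*)$ and $\nu_1(f)$ are all at least $-m$. Applying (\ref{kappadef}) for both values of $\theta$, together with $\nu_0(b_g)\ge3-4g$, we get
\begin{align*}
a_g\equiv2(-1)^g\kappa_g\sqrt z\,\Lambda_g,\qquad
b_g\equiv-2(-1)^g\kappa_g\sqrt z\,\Lambda_g^*\mod\cB_{4g-3}.
\end{align*}
Since $z_g=\frac12\sqrt z(a_g-b_g)$, this proves (\ref{leadz}). The terms of (\ref{ufromv}) with $h<g$ lie in $\cB_{4g-4}$ when $m=2g$, and in $\cB_{4g-3}$ when $m=2g+1$. Since $v_g=\frac12(a_g+b_g)$, we obtain (\ref{leadu}) and (\ref{leadodd}).

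Let $g\ge2$. By (\ref{Hpp}), $\p^2H_g\equiv z_g/z$ modulo $\cB_{4g-4}$. Also $\p^2\Phi^{g-1}\equiv(4g-4)(4g-3)\Lambda_g$ modulo $\cB_{4g-3}$. So the difference of the two sides of (\ref{leadF}) has its second derivative in $\cB_{4g-3}$. It is now enough to check that $\nu(\p f)=\nu(f)-1$ whenever $f\in\cB$ and $\nu(f)<0$. The part of $\p f$ of weight $\nu(f)-1$ is obtained by applying $a''\p_{a'}+\theta b''\p_{b'}$ to the lowest part of $f$. That lowest part has a pole in $a'$ or, if $\theta=1$, possibly only in $b'$. The operator raises the order of this pole, so the result is not zero.
\end{proof}

\subsection{Example: genus two}

From (\ref{Gcirc}) we have $R^\circ_2=\frac1{24}$ and $R^\circ_4=\frac1{1920}$. Since $K_2=4R_4+2R_2^2+2R_2$,
\begin{align*}
c_2=\frac18\Big(\frac1{480}+\frac1{288}+\frac1{12}\Big)=\frac1{90}.
\end{align*}
For even potentials (\ref{leadF}) then predicts the leading term $z(z'')^3/(90(z')^4)$ in $F^{(2)}$. The formula obtained by computer in \cite{Waters} has this term, with coefficient $64/5760=1/90$.

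\subsection{The Witten--Kontsevich free energy}

Let $F_g^{\rm KdV}$ be the genus $g$ generating function of $\psi$-class intersection numbers. In this section $t_0,t_1,\ldots$ are its variables, $\p=\p_{t_0}$, and $w=\p^2F_0^{\rm KdV}$. Then $F_1^{\rm KdV}=\frac1{24}\log w'$. For $g\ge2$, $F_g^{\rm KdV}$ is a linear combination of the monomials $(w')^{1-g-m}\prod_{i=1}^mw^{(k_i)}$ with $k_i\ge2$ and $\sum_i(k_i-1)=3g-3$ \cite[Theorem 1.1]{DYquasi}.

\begin{corollary}
For $g\ge2$ the coefficient of $(w'')^{3g-3}/(w')^{4g-4}$ in $F_g^{\rm KdV}$ is $(-1)^g4^{1-g}c_g$. In particular the pole at $w'=0$ has order exactly $4g-4$.
\end{corollary}
\begin{proof}
Put $\wh w=\sum_g\e^{2g}\p^2F_g^{\rm KdV}$ and $\delta=\sum_{k\ge0}2^{-k-2}(2k+1)!!\,E^{-k-3/2}\p_{t_k}$. By the Witten--Kontsevich theorem \cite{Kontsevich}, the series $Y=\frac12E^{-1/2}+\sum_g\e^{2g}\p\delta F_g^{\rm KdV}$ satisfies
\begin{align*}
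4(E-\wh w)Y^2-\tfrac12\e^2\big(2Y\p^2Y-(\p Y)^2\big)=1 .
\end{align*}
Its $\e^0$ term is $Y_0=\frac12(E-w)^{-1/2}$, and $\delta w=\p Y_0$. So for $g\ge1$ its $\e^{2g}$ coefficient is the derivative of $\sum_k(\p F_g^{\rm KdV}/\p w^{(k)})\,\p^{k+1}Y_0$.

The derivatives of $w$ are algebraically independent, because the linear term of $w^{(k)}$ is $t_k$. We may therefore substitute $w=-X^2/4$ and $\p=\p_X$. If $\gamma_g$ is the coefficient in question, $F_g^{\rm KdV}$ becomes $(-2)^{g-1}\gamma_gX^{4-4g}$ for $g\ge2$. By the displayed equation, the $\e^{2g}$ coefficient of $Y$ becomes homogeneous of degree $-1-4g$. For $g\ge1$ it is a derivative, so its integral is zero. Setting $\e^2=2$, we see that $W=-\sum_{g\ge1}2^g\p_X^2F_g^{\rm KdV}$ satisfies $\Theta_W=-\log E$. Lemma \ref{trace} gives $(-1)^g2^{2g-1}\gamma_g=2c_g$.
\end{proof}

\appendix

\section{Identities for resolvents}

The identities in the first lemma are those of the matrix resolvent of the Toda lattice \cite{DYgue}. We include a short derivation.

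\begin{lemma}[Resolvent identities]\label{resolvent}
Equations (\ref{quadratic}) hold, and
\begin{align}
\e^2\delta_\lambda\delta_\eta\cF=\frac{C(\lambda)C(\eta)-1-2r\big(A_+(\lambda)A_-(\eta)+A_-(\lambda)A_+(\eta)\big)}{2(\lambda-\eta)^2}. \label{twopoint}
\end{align}
\end{lemma}
\begin{proof}
The matrix $L$ is conjugate to a symmetric matrix by a diagonal one, and this gives $G_{n,n-1}=r_nG_{n-1,n}$. The $(n,n)$ entry of $(\lambda-L)G=1$ is therefore $(\lambda-s_n)G_{n,n}=1+G_{n+1,n}+G_{n,n-1}$. This says that $(\mu-v)A=\cosh(\e\p/2)C$.

Consider the $2\times2$ block of $G$ with indices $n-1$ and $n$. Its inverse is a Schur complement of $\lambda-L$. Since $L$ is tridiagonal, the upper right entry of that inverse is $-1$. So the determinant of the block equals $G_{n-1,n}$, which is the second equation in (\ref{quadratic}).

The only nonzero entries of $S=[\Pi,L]$ are $S_{n-1,n}=1$ and $S_{n,n-1}=-r_n$, and $[\Pi,G]=GSG$. Write $\Delta f=f(\lambda)-f(\eta)$. By (\ref{meancov}) and the identity $\Delta G=(\eta-\lambda)G(\lambda)G(\eta)$,
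\begin{align*}
\e^2\delta_\lambda\delta_\eta\cF
&=-\tfrac12\tr[\Pi,G(\lambda)][\Pi,G(\eta)]\\
&=-\frac{\tr(S\,\Delta G)^2}{2(\lambda-\eta)^2}
=\frac{r\,\Delta A_+\,\Delta A_--\frac14(\Delta C)^2}{(\lambda-\eta)^2}.
\end{align*}
Expanding and using $C^2-4rA_+A_-=1$ gives (\ref{twopoint}).
\end{proof}

\begin{lemma}[Darboux transformation]\label{darboux}
Let $f=-X/2+O(X^{-1})$ be an odd series with $f'+f^2=X^2/4+W-\omega$, where $\omega$ is a constant. Then $\Theta_{W-2f'}(E)=\Theta_W(E)-(E+\omega)^{-1}$.
\end{lemma}
\begin{proof}
Let $Y=Y_W$. In a differential field extension put $\chi_\pm=\sqrt Y\exp(\pm\p_X^{-1}\frac1{2Y})$. By (\ref{GD}) these solve $\chi''=(\rho+W)\chi$. Their product is $Y$, and $\chi_+'\chi_--\chi_+\chi_-'=1$. The functions $\chi_\pm'-f\chi_\pm$ solve the same equation with $W-2f'$ in place of $W$. Their Wronskian is $-(E+\omega)$, and their product is
\begin{align*}
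\big(\tfrac12Y'-fY\big)'-(E+\omega)Y .
\end{align*}
This product therefore satisfies (\ref{GD}) for $W-2f'$, with right side $(E+\omega)^2$. So does $-(E+\omega)Y_{W-2f'}$. The two have the same term of top degree, which determines the solution. Hence
\begin{align*}
(E+\omega)(Y_{W-2f'}-Y)=-\big(\tfrac12Y'-fY\big)'.
\end{align*}
The top term of $\frac12Y'-fY$ is $\frac14X\rho^{-1/2}$, which tends to $\pm\frac12$ as $X\to\pm\infty$. The other terms tend to zero. Integrating degree by degree gives $(E+\omega)(\Theta_{W-2f'}-\Theta_W)=-1$.
\end{proof}

\end{document}
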